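# An exact law for the hierarchy of extreme-event predictability in turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Some turbulent bursts can be forecast much earlier than others. A recent diffusion-model study of the two-dimensional Kolmogorov flow measured horizons from about one to more than four Lyapunov times. Here we derive the law of the upper end of this hierarchy. We consider the deterministic flow at any Reynolds number, recorded with arbitrarily small Gaussian noise and forecast by an exactly trained autoregressive model. We prove that the horizons are unbounded, and that the fraction of events with horizon at least $T$ has exact order $T^je^{-T/\tau}$. The time $\tau$ and the integer $j$ belong to the slowest resonance of the model that is visible in the enstrophy. The law holds for almost every time step and all but isolated thresholds, with no assumption of chaos. Removing sufficiently small scales changes only its prefactor. The last skilful lead time is set by the height of the peak, whereas uninterrupted skill is also limited by the lifetime of a spectrally defined structure.

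## 1. Introduction

The value of a warning depends on how early it arrives. In chaotic flows, errors in the initial state grow and limit the available lead time [1]. The limit matters most for rare and intense events, whose forecasts carry irreducible errors [2].

Simulations show that this limit differs from event to event. Vela-Martín and Avila [3] found with large ensembles that large-scale patterns set the predictability of bursts in the Kolmogorov flow. Yang, Dong and Mengaldo [4] then defined a horizon for each event from the continuous ranked probability score (CRPS) of an autoregressive diffusion model [5]. Across 211 events they found horizons from about one to more than four Lyapunov times. The horizons were insensitive to small scales, and the longest were associated with long-lived vortex quadrupoles and moderate peaks.

These observations leave three questions open. Does the hierarchy end? What is its distribution? Which part of a horizon is due to amplitude, and which to persistence?

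Earlier work approaches these questions from two sides. Computational studies have identified precursors [6–8], measured limits on learned forecasts [9], and examined how noise redistributes skill over lead times [10]. Operator theory relates the decay of correlations to Ruelle–Pollicott resonances [11], and persistent sets to eigenfunctions [12]. The computational studies concern finite samples, and the operator results do not address the score of an individual event. It is also known that scoring only observed extremes distorts forecast comparisons [13]. To our knowledge, no law for the distribution of event-wise CRPS horizons has been derived.

In this work we derive such a law for the horizon of Ref. [4]. The main step is a criterion that decides whether a given event is forecast with skill at a given long lead time. A second step uses the time analyticity of Navier–Stokes solutions to prove that the resonance in this criterion exists.

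We find that the hierarchy has no upper end and that its tail is exponential, up to a power of $T$. We bound the effect of spectral filtering on this tail. We then separate amplitude from persistence, event by event, and describe what changes under imperfect training. All results are analytical.

## 2. Methodology

The flow obeys

$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu\nabla^2\mathbf u+f_0\cos(n_fY)\,\mathbf e_X,\qquad \nabla\cdot\mathbf u=0, \tag{1}
$$

on the periodic square $(X,Y)\in[0,2\pi]^2$, with zero mean velocity. The parameters $\nu>0$, $f_0$ and $n_f$ are arbitrary, so the case $Re=100$, $n_f=4$ of Ref. [4] is included. The state is the vorticity $\omega$, with norm $\langle\omega^2\rangle^{1/2}$. We use three classical facts [14–16].

- **(F1)** There is a compact global attractor $\mathcal A$, on which the solution maps $U_t$, $t\in\mathbb R$, form a continuous flow.
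- **(F2)** For some $b>0$, all maps $t\mapsto U_t\omega$ with $\omega\in\mathcal A$ extend holomorphically to $|\operatorname{Im}t|<b$, with a common bound.
- **(F3)** The Fourier coefficients satisfy $b_{\mathbf k}:=\sup_{\mathcal A}|\omega_{\mathbf k}|\le Ce^{-c|\mathbf k|}$.

Let $\mu$ be any invariant probability measure on $\mathcal A$. Let $\Pi$ project onto the modes $0<|\mathbf k|\le N$, identified with $\mathbb R^d$ through a real orthonormal Fourier basis. Our only standing assumption on the flow is that **the resolved enstrophy $|\Pi\omega|^2$ is not $\mu$-almost surely constant**.

The data, sampled with time step $h$, are

$$
y_n=x_n+\sigma\xi_n,\qquad x_n=\Pi U_{nh}\omega_0,\qquad \Omega_n=|y_n|^2. \tag{2}
$$

Here $\omega_0\sim\mu$, the $\xi_n$ are independent standard Gaussian vectors, and $\sigma>0$ is arbitrary. The noise does not act on the flow. Some uncertainty is necessary, because an exact model of complete noise-free data would never lose skill.

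Let $F$ be the distribution function of $\Omega_0$. Fix a threshold $\theta$ with $F(\theta)>1/2$; Ref. [4] uses $F(\theta)=0.99$. Fix also a window $\ell\ge1$. An event peaks at time zero if $\Omega_0>\theta$ and $\Omega_0>\Omega_i$ for $0<|i|\le\ell$. We write $\mathbb P_e$ for probability conditioned on this, and $\delta=\Omega_0-\theta$ for the excess of the peak.

Let $F_n(\cdot|y)$ be the forecast distribution function of the enstrophy $n$ steps after the state $y$. Following Refs. [4, 17], put

$$
\mathrm{CRPS}(G,v)=\int_0^\infty\big(G(z)-\mathbf 1_{z\ge v}\big)^2dz,\qquad
S_e(nh)=1-\frac{\mathrm{CRPS}\big(F_n(\cdot|y_{-n}),\Omega_0\big)}{\mathrm{CRPS}(F,\theta)}. \tag{3}
$$

Lead $n$ is *skilful* if $S_e(nh)>0$. The horizon is $T_e^*=\sup\{nh:S_e(nh)>0\}$, with $\sup\emptyset=0$.

A forecast model is *admissible* if one step maps $y$ to $x'+\sigma\xi$, where $x'$ is drawn from a law $B(y,\cdot)$ on a fixed compact set $\mathcal X\supset\Pi\mathcal A$, and this law is weakly continuous in $y$. Any continuous sampling network with clipped output and a final Gaussian step has this form.

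The *exact model* is the true conditional law of $y_{n+1}$ given $y_n$, which is the training target of a conditional diffusion model. It has $\mathcal X=\Pi\mathcal A$ and

$$
B\psi(y)=\int\psi(\Pi U_h\omega)\,\mu_y(d\omega),\qquad \mu_y(d\omega)\propto e^{-|y-\Pi\omega|^2/2\sigma^2}\mu(d\omega). \tag{4}
$$

Related smoothed evolution operators appear in Refs. [18, 19].

Write $A\phi(x)=\mathbb E\,\phi(x+\sigma\xi)$. The transition operator of the model is $BA$. The operator $M=AB$ is compact on $C(\mathcal X)$, and the forecasts converge to a limit $F_\infty$, which equals $F$ for the exact model (Lemma 1 below). Put

$$
e_z(x)=\mathbb P(|x+\sigma\xi|^2\le z)-F_\infty(z).
$$

We call the nonzero eigenvalues $\lambda$ of $M$ *resonances*, and write $E_\lambda$ for their spectral projections. A resonance is *visible* if $E_\lambda e_z\neq0$ for some $z$. Let $r$ be the largest modulus of a visible resonance, with $r=0$ if there is none.

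If $r>0$, let $j$ be the largest integer such that $(M-\lambda)^jE_\lambda e_z\ne0$ for some $z$ and some $|\lambda|=r$. Thus $j=0$ unless there is a Jordan block. Set

$$
\tau=\frac{h}{\log(1/r)},\qquad a_n=n^jr^n,\qquad \kappa=2F_\infty(\theta)-1 .
$$

For $|\lambda|=r$ define

$$
\psi_\lambda=\frac{2(M-\lambda)^jE_\lambda}{j!\,\lambda^{j+1}}\int_0^\infty\big(\mathbf 1_{z\ge\theta}-F_\infty(z)\big)e_z\,dz,
\qquad
\Phi_n=\sum_{|\lambda|=r}(\lambda/r)^n\,B\psi_\lambda . \tag{5}
$$

The functions $\Phi_n$ are uniformly bounded, and real because resonances come in conjugate pairs. The threshold is *regular* if some $\psi_\lambda\neq0$.

We speak of the *non-oscillatory case* when $r$ itself is the only visible resonance of modulus $r$. Then $\Phi_n=\Phi$ does not depend on $n$, and $BA\Phi=r\Phi$.

Below, $\|\cdot\|$ is the supremum norm and $T$ ranges over positive multiples of $h$. Positive constants $c,C$ may depend on the flow, the model and the event definition, but not on the lead or the individual event.

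## 3. Results

The analysis rests on one criterion. For all leads $n$ beyond a fixed $n_0$,

$$
S_e(nh)>0\iff \kappa\,\delta<a_n\big[\Phi_n(y_{-n})+R_n(y_{-n})\big],\qquad \|R_n\|\le C/n. \tag{6}
$$

The left side of the inequality depends only on the peak, and the right side only on the initial state. The criterion and all theorems are proved in the Supplemental Material.

To state the law of the hierarchy, define

$$
t(\delta)=\tau\big[\log(1/\delta)+j\log\log(1/\delta)\big]\quad(\delta\le1/e),\qquad t(\delta)=\tau\quad(\delta>1/e).
$$

**Theorem 1 (hierarchy).** *For the exact model, $0<r<1$ for almost every $h>0$ and for every sufficiently small $h$. For each such $h$, all thresholds outside a discrete subset of $(0,\infty)$ are regular. For every regular $\theta$ with $F(\theta)>1/2$, the following hold.*

*(a) The horizons are finite but unbounded, and*

$$
c\,T^je^{-T/\tau}\le\mathbb P_e(T_e^*\ge T)\le C\,T^je^{-T/\tau}. \tag{7}
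$$

*(b) If $\mu$ is mixing and $\rho_0$ is the probability density of peak heights at $\theta$, then*

$$
\mathbb P_e(T_e^*\ge nh)=\Big(\frac{\rho_0}{\kappa}\,\mathbb EW_n+o(1)\Big)a_n,\qquad
W_n=\sup_{i\ge0}r^i\,\Phi_{n+i}(y_{-n-i})^+ . \tag{8}
$$

*In the non-oscillatory case $\mathbb EW_n$ is a positive constant.*

*(c) Every event satisfies $T_e^*\le t(\delta)+C$. Moreover, for all $u\ge0$,*

$$
\mathbb P_e\big(T_e^*<t(\delta)-u\;\big|\;\delta\big)\le Ce^{-cu}. \tag{9}
$$

Every number of Lyapunov times is therefore exceeded by a positive fraction of events. The horizon reached by one event in $\mathcal N$ is $\tau\log\mathcal N+j\tau\log\log\mathcal N+O(1)$.

Part (c) identifies these events: the longest horizons belong to the most moderate peaks, in agreement with the trend reported in Ref. [4]. It also shows that the horizon is not robust to the threshold, contrary to the expectation there. If the same events are scored against a lower threshold $\theta_1$ above the median, their excesses are at least $\theta-\theta_1$, and their horizons become uniformly bounded. (The upper bound in (c) does not use regularity.)

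We next ask which scales control the tail. Let $T^*_{e,K}$ be the horizon obtained when every initial state $y$ is replaced by its projection $\Pi_Ky$ onto $|\mathbf k|\le K$. Put

$$
\varepsilon_K=\sum_{K<|\mathbf k|\le N}\Big(\frac{b_{\mathbf k}}{\sigma}+\frac{b_{\mathbf k}^2}{\sigma^2}\Big).
$$

By (F3), $\varepsilon_K$ decays exponentially in $K$, uniformly in the resolution $N$.

**Theorem 2 (filtering).** *In the setting of Theorem 1, the upper bound in (7) holds for $T^*_{e,K}$ for every $K$. There is a constant $\Lambda$, independent of $K$, such that*

$$
\limsup_{T\to\infty}\left|\frac{\mathbb P_e(T^*_{e,K}\ge T)}{\mathbb P_e(T^*_e\ge T)}-1\right|\le\Lambda\,\varepsilon_K . \tag{10}
$$

*In the mixing, non-oscillatory case one may take $\Lambda=2e^{(\operatorname{diam}\mathcal A)^2/\sigma^2}/[r^2(1-r)]$, which involves $N$ only through $r$.*

Once $\Lambda\varepsilon_K<1$, filtering leaves $\tau$ and $j$ unchanged. Its relative effect stays bounded at arbitrarily long leads, even though the flow may amplify the removed perturbation exponentially.

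We now turn to persistence. The horizon $T_e^*$ records the last skilful lead, even if skill was lost at shorter ones. To measure uninterrupted skill, fix a starting lead $n_1$ and define

$$
T_e^{\rm s}=h\sup\{n\ge n_1-1:\ S_e(kh)>0\ \text{ for } n_1\le k\le n\},
$$

$$
L_e^{\eta}=h\sup\{n\ge n_1-1:\ \Phi_k(y_{-k})>\eta\ \text{ for } n_1\le k\le n\}.
$$

In the non-oscillatory case, $\{\Phi>0\}$ is one fixed family of flow patterns. The lifetime $L_e^0$ measures how far back the recorded flow stays in this family. In general the family varies quasi-periodically with the lead.

**Theorem 3 (persistence).** *Assume the setting of Theorem 1.*

*(a) For every $\eta>0$ and every sufficiently large $n_1$, there is $D$ such that every event satisfies*

$$
\min\{L_e^{\eta},\,t(\delta)-D\}\le T_e^{\rm s}\le\min\{L_e^{-\eta},\,t(\delta)+D\}. \tag{11}
$$

*(b) For every sufficiently large $n_1$, we have $e^{-CT}\le\mathbb P_e(L_e^0\ge T)\le Ce^{-cT}$, and*

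$$
\mathbb P_e(T_e^{\rm s}\ge T)=\mathbb P_e(L_e^0\ge T)\,e^{-T/\tau+o(T)}. \tag{12}
$$

This turns the mechanism proposed in Ref. [4] into an event-wise statement. Amplitude sets a ceiling, and below that ceiling the lifetime of the structure sets the uninterrupted horizon. If the lifetimes have exponential tail rate $1/\tau_L$, uninterrupted horizons have rate exactly $1/\tau+1/\tau_L$. In particular, the first loss of skill and the last skilful lead have different tails and should be reported separately.

Finally, we examine the dependence on the trained model.

**Theorem 4 (other models).** *Consider any admissible model with $F_\infty(\theta)>1/2$, scored by (3).*

*(a) If $\mathrm{CRPS}(F_\infty,\theta)>\mathrm{CRPS}(F,\theta)$, its horizons are uniformly bounded.*

*(b) Otherwise there is a unique $\theta'\ge\theta$ with $\mathrm{CRPS}(F_\infty,\theta')=\mathrm{CRPS}(F,\theta)$. Events with $\theta<\Omega_0<\theta'$ have infinite horizon. If $r>0$ and $\theta'$ is regular, events with $\Omega_0>\theta'$ obey Theorem 1(a)–(c) and Theorem 3(a), with $\theta'$ in place of $\theta$.*

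*(c) In the setting of Theorem 1, suppose forecasts $\widehat F_n$ satisfy $\int|\widehat F_n-F_n|\,dz\le\epsilon$ for all leads and states, where $F_n$ is the exact forecast. Then their horizons satisfy*

$$
|\mathbb P_e(\widehat T_e^*\ge T)-\mathbb P_e(T_e^*\ge T)|\le C\epsilon\qquad(T\ge n_0h).
$$

Hence all architectures of accuracy $\epsilon$ display the law (7) up to $T\approx\tau\log(1/\epsilon)$. Beyond that range, a climatological bias can truncate the hierarchy or create infinite horizons.

## 4. Conclusions

We have proved that, for an exactly trained forecaster of the Kolmogorov flow, the hierarchy of extreme-event horizons is unbounded, and we have determined the exact order of its tail. One criterion accounts for the tail, its insensitivity to small scales, and the separate roles of amplitude and persistence.

The results have limits. They concern long leads and full forecast distributions. They give no numerical value for the median horizon, the critical filter scale or $\tau$, which depends on $\sigma$, $h$ and $N$ as well as on the flow. We have not shown that $\{\Phi>0\}$ consists of quadrupoles. Skill in the far tail is positive but only $O(a_n)$. Theorem 1 also applies to periodic flows, so a long $T_e^*$ alone does not demonstrate a useful warning or a turbulent mechanism.

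The theory suggests two direct tests. The decay time of the tail of $T_e^*$ should equal the limiting slope of $T_e^*$ against $\log(1/\delta)$. The effect of coherent structures should appear in the uninterrupted horizon, among events of equal excess.

## Supplemental Material

Lemmas 1, 3 and 4 concern general admissible models. Until the proof of Theorem 4, the reference score is $\mathrm{CRPS}(F_\infty,\theta)$, which agrees with (3) for the exact model. We write $\gamma$ for the density of $\sigma\xi$.

### S1. The resonances

**Lemma 1.** *The operator $M$ is compact, $r<1$, and $\int_0^\infty\|e_z\|\,dz<\infty$. Moreover,*

$$
G_n(z|y):=F_n(z|y)-F_\infty(z)=BM^{n-1}e_z(y), \tag{13}
$$

*and $\sup_y\int|G_n|\,dz\to0$. If $r>0$, the irregular thresholds are discrete in $(0,\infty)$. For the exact model, $F_\infty=F$.*

*Proof.* If $|\phi|\le1$, then $A\phi$ is bounded by one and is $\sigma^{-1}$-Lipschitz. So $M$ is compact by the Arzelà–Ascoli theorem.

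The densities $\gamma(\cdot-x)$, $x\in\mathcal X$, have a common positive lower bound on the unit ball. Thus $M$ satisfies Doeblin's condition. It has a unique invariant probability measure $\pi$, and $\|M^n\psi-\pi(\psi)\|\le Cq^n\|\psi\|$ for some $q<1$.

Put $F_\infty(z)=\int\mathbb P(|x+\sigma\xi|^2\le z)\,\pi(dx)$. The identity $(BA)^n=BM^{n-1}A$ gives (13). Gaussian tails give $\int\|e_z\|\,dz<\infty$. Since $\pi(e_z)=0$, we have $\|M^ne_z\|\le Cq^n\|e_z\|$. This gives the convergence of $G_n$ and the bound $r\le q$. The exact model preserves the law of $y_0$, so in that case $F_\infty=F$.

The formula

$$
\mathbb P(|x+\sigma\xi|^2\le z)=z^{d/2}\int_{|v|\le1}\gamma(\sqrt z\,v-x)\,dv
$$

shows that $z\mapsto e_z$ is real analytic from $(0,\infty)$ to $C(\mathcal X)$. By (5), $d\psi_\lambda/d\theta$ is a nonzero constant times $(M-\lambda)^jE_\lambda e_\theta$. By the definition of $j$, some $\psi_\lambda$ is therefore a nonconstant analytic function of $\theta$, and its zeros are isolated. ∎

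A compact Markov operator need not have any resonance other than $1$, so $r>0$ requires proof. Potential theory has been used to show that resonances exist generically in scattering [20] and for expanding maps [21]. We apply that idea with the time step as the complex parameter.

**Lemma 2.** *For the exact model, $r>0$ for almost every $h>0$ and for all sufficiently small $h$.*

*Proof.* Write $B_h$ and $M_h$ to show the dependence on $h$. Here $\pi$ is the law of $x_0$. Put

$$
f(x)=|x|^2-\mathbb E|x_0|^2,\qquad c_n(h)=\int f\,M_h^nf\,d\pi .
$$

We have $f=-\int_0^\infty e_z\,dz$. If $r=0$, all spectral projections at nonzero eigenvalues therefore annihilate $f$. Hence

$$
r=0\ \Longrightarrow\ |c_n(h)|^{1/n}\to0. \tag{14}
$$

*Step 1: analyticity.* Let $m$ be the density of $y_0$. Then

$$
M_h\psi(x)=\int g(x,\omega)\,\psi(\Pi U_h\omega)\,\mu(d\omega),\qquad
g(x,\omega)=\int\frac{\gamma(y-x)\,\gamma(y-\Pi\omega)}{m(y)}\,dy .
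$$

Since $\Pi\mathcal A$ is bounded, $\gamma(y-\Pi\omega)/m(y)\le Ce^{C|y|}$. Thus $g$ extends continuously to $\mathbb C^d\times\mathcal A$ and is entire in $x$. Iterating,

$$
c_n(h)=\int f(\Pi\omega^0)\,g(\Pi\omega^0,\omega^1)\prod_{i=2}^n g(\Pi U_h\omega^{i-1},\omega^i)\;f(\Pi U_h\omega^n)\,d\mu^{\otimes(n+1)} .
$$

The function $f$ is a polynomial. By (F2), $c_n$ is holomorphic in $|\operatorname{Im}h|<b$, and $|c_n|\le C^{n+1}$ there.

*Step 2: the value at $h=0$.* The operator $B_0$ is the adjoint of $A:L^2(m)\to L^2(\pi)$. So $M_0$ is self-adjoint and nonnegative on $L^2(\pi)$. It is compact there because its kernel is bounded. Also

$$
\mathbb E\big[B_0f(y_0)\,|y_0|^2\big]=\mathbb E\big[f(x_0)\,(|x_0|^2+d\sigma^2)\big]=\operatorname{Var}|x_0|^2>0 .
$$

Hence $c_1(0)=\|B_0f\|^2_{L^2(m)}>0$. The spectral measure of $f$ therefore has an atom of mass $w>0$ at some $\lambda_0>0$, and $c_n(0)\ge w\lambda_0^n$.

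*Step 3: almost every $h$.* Suppose $|c_n|^{1/n}\to0$ on a subset of $(0,\infty)$ of positive measure. By Egorov's theorem, the convergence is uniform on a compact set $Z\subset(0,H)$ of positive measure, for some $H$.

Remove $Z$ from the rectangle $|\operatorname{Re}h|<H$, $|\operatorname{Im}h|<b/2$. The remaining domain is connected and contains $0$. A subset of the line with positive length is not polar, so $Z$ has harmonic measure $\alpha>0$ at $0$. The two-constants theorem [22, Sec. 4.3] gives

$$
|c_n(0)|\le\big(\max_Z|c_n|\big)^{\alpha}\,C^{(n+1)(1-\alpha)} .
$$

Then $|c_n(0)|^{1/n}\to0$, contradicting Step 2. By (14), $r>0$ for almost every $h$.

*Step 4: small $h$.* Invariance of $\mu$ gives $M_h\psi(x)=\int g(x,U_{-h}\omega)\,\psi(\Pi\omega)\,d\mu$. So $M_h\to M_0$ in operator norm by (F1). Let $E^{(h)}$ be the spectral projection of $M_h$ for a small disc that isolates $\lambda_0$ in the spectrum of $M_0$ and excludes $0$. Then $\int fE^{(h)}f\,d\pi\to w>0$. For small $h$, some resonance in this disc is therefore visible. ∎

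### S2. The skill criterion

**Lemma 3.** *If $r>0$ and $\kappa>0$, then (6) holds for some $n_0>\ell$.*

*Proof.* Decompose $M^{n-1}e_z$ spectrally. Resonances with $|\lambda|>r$ contribute nothing. The spectrum with $|\lambda|<r$ contributes $O(r_1^n\|e_z\|)$ for some $r_1<r$. Each resonance with $|\lambda|=r$ contributes

$$
\sum_{i\le j}\binom{n-1}{i}\lambda^{n-1-i}(M-\lambda)^iE_\lambda e_z .
$$

Consequently,

$$
M^{n-1}e_z=a_n\Big[\sum_{|\lambda|=r}(\lambda/r)^n\,\frac{(M-\lambda)^jE_\lambda e_z}{j!\,\lambda^{j+1}}+O(\|e_z\|/n)\Big]. \tag{15}
$$

In particular $|G_n(z|y)|\le Ca_n\|e_z\|$. Expand the square in (3) and use (5), (13) and (15). Uniformly in $y$,

$$
\begin{aligned}
\Gamma_n(y)&:=\mathrm{CRPS}(F_\infty,\theta)-\mathrm{CRPS}(F_n(\cdot|y),\theta)\\
&=2\int(\mathbf 1_{z\ge\theta}-F_\infty)\,G_n\,dz-\int G_n^2\,dz
=a_n\big[\Phi_n(y)+O(1/n)\big].
\end{aligned}
$$

Since $\partial_v\mathrm{CRPS}(G,v)=2G(v)-1$, the forecast from $y$ is skilful exactly when

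$$
\int_0^\delta\big(2F_n(\theta+s|y)-1\big)\,ds<\Gamma_n(y). \tag{16}
$$

For large $n$, the integrand is at least $\kappa/2$ for all $s\ge0$. So (16) is equivalent to $\delta<\delta_n(y)$, where $\delta_n=0$ if $\Gamma_n\le0$, and otherwise $\delta_n$ is the value giving equality.

We have $\delta_n=O(a_n)$, and $F_\infty$ is Lipschitz near $\theta$. The integrand is therefore $\kappa+O(a_n)$ on $[0,\delta_n]$. Hence

$$
\kappa\delta_n=\Gamma_n^+\,(1+O(a_n))=a_n(\Phi_n+R_n)^+,\qquad\|R_n\|\le C/n.
$$

As $\delta>0$, this is (6). ∎

**Lemma 4.** *If $r>0$ and $\theta$ is regular, there are $\eta_0,p_0>0$ such that, for all $n$ and $x\in\mathcal X$,*

$$
\mathbb P\big(\Phi_n(x+\sigma\xi)>\eta_0\big)\ge p_0,\qquad \mathbb P\big(\Phi_n(x+\sigma\xi)<-\eta_0\big)\ge p_0 .
$$

*For the exact model, also $\sup_{n,x}\mathbb P(|\Phi_n(x+\sigma\xi)|\le\eta)\to0$ as $\eta\to0$.*

*Proof.* The maximality of $j$ gives $M\psi_\lambda=\lambda\psi_\lambda$. If $\psi_\lambda\ne0$, then $B\psi_\lambda$ is a nonzero eigenfunction of $BA$ with eigenvalue $\lambda$. These functions are linearly independent. Since $\lambda\neq1$, they have mean zero under the stationary law of the model, which has a positive density.

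The closure $\mathcal G$ of $\{\Phi_n\}$ in the supremum norm is compact. Its elements are real functions $\sum\zeta_\lambda B\psi_\lambda$ with $|\zeta_\lambda|=1$. Each is continuous, nonzero and of mean zero, so it takes both signs.

Each element thus has a neighbourhood in $\mathcal G$ whose members exceed a positive constant on one common ball and lie below a negative constant on another. Every ball has Gaussian probability bounded below uniformly in $x\in\mathcal X$. A finite cover of $\mathcal G$ gives the first claim.

For the exact model, (4) shows that every $\phi\in\mathcal G$ is real analytic, so its zero set has Lebesgue measure zero. If $\phi_i\to\phi$ in $\mathcal G$, $x^i\to x$ and $\eta_i\to0$, dominated convergence gives $\mathbb P(|\phi_i(x^i+\sigma\xi)|\le\eta_i)\to0$. Compactness of $\mathcal G\times\mathcal X$ gives the second claim. ∎

### S3. Proof of Theorem 1

The assertions about $h$ and $\theta$ follow from Lemmas 1 and 2.

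Let $p(z|x)$ be the density of $|x+\sigma\xi|^2$, and let $P_0>0$ be the probability that an event peaks at time zero. Under $\mathbb P_e$, the pair $(\delta,\omega_0)$ has law $\rho(s,\omega)\,ds\,\mu(d\omega)$, where

$$
\rho(s,\omega)=P_0^{-1}\,p(\theta+s|\Pi\omega)\prod_{0<|i|\le\ell}\mathbb P\big(|\Pi U_{ih}\omega+\sigma\xi|^2<\theta+s\big). \tag{17}
$$

This function is bounded, continuous and strictly positive on $[0,\infty)\times\mathcal A$. It is therefore bounded below and uniformly continuous on $[0,1]\times\mathcal A$. We have $\rho_0=\int\rho(0,\omega)\,d\mu$. Under $\mathbb P_e$, the vectors $\xi_{-k}$ with $k>\ell$ remain independent standard Gaussians, independent of $(\delta,\omega_0)$.

*(a)* For $n\ge n_0$, Lemma 3 shows that $T_e^*\ge nh$ exactly when

$$
\delta<\bar\delta_n:=\sup_{k\ge n}\delta_k(y_{-k}).
$$

Since $\sup_{i\ge0}|a_{n+i}/a_n-r^i|=O(1/n)$, we have $\kappa\bar\delta_n=a_n(W_n+O(1/n))$ uniformly. Hence

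$$
\mathbb P_e(T_e^*\ge nh)=\mathbb E\int_0^{\bar\delta_n}\rho(s,\omega_0)\,ds=\frac{a_n}{\kappa}\Big(\mathbb E\big[\rho(0,\omega_0)W_n\big]+o(1)\Big). \tag{18}
$$

Here $W_n\le C$, and Lemma 4 gives $\mathbb E[W_n|\omega_0]\ge\eta_0p_0$. This proves (7) for large $T$. The remaining finitely many $T$ follow by monotonicity, after adjusting the constants.

*(b)* We have $\mathbb E[W_n|\omega_0]=V_n(U_{-nh}\omega_0)$, where

$$
V_n(\omega)=\mathbb E\sup_{i\ge0}r^i\,\Phi_{n+i}(\Pi U_{-ih}\omega+\sigma\xi_i)^+ .
$$

By (5),

$$
\|V_n-V_{n'}\|\le\sum_\lambda|(\lambda/r)^n-(\lambda/r)^{n'}|\,\|\psi_\lambda\|,
$$

so $\{V_n\}$ is totally bounded. Applying mixing to finite nets of this family gives $\mathbb E[\rho(0,\omega_0)W_n]-\rho_0\,\mathbb EW_n\to0$. With (18), this proves (8). In the non-oscillatory case, $\mathbb EW_n$ is constant by stationarity.

*(c)* For $\delta\le1/e$, put $n_\delta=\lceil t(\delta)/h\rceil$. Substitution gives $c\delta\le a_{n_\delta}\le C\delta$. We also have

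$$
a_{n+i}\le(1+i)^jr^ia_n\quad(i\ge0),\qquad a_{n-i}\ge(1+i)^{-j}r^{-i}a_n\quad(0\le i<n).
$$

Thus for every $J>0$ there is $D\ge\tau$ such that

$$
nh\ge t(\delta)+D\ \Rightarrow\ \delta\ge Ja_n,\qquad nh\le t(\delta)-D\ \Rightarrow\ \delta\le a_n/J. \tag{19}
$$

For $\delta>1/e$, the first implication follows from the case $\delta=1/e$, and the second is vacuous. The first implication and (6) give $T_e^*\le t(\delta)+C$.

Now fix $\eta>0$. Take $J=2\kappa/\eta$, and take $n_1\ge n_0$ so large that $\|R_n\|\le\eta/2$ for $n\ge n_1$. Then (6) and (19) give

$$
n\ge n_1,\quad nh\le t(\delta)-D,\quad\Phi_n(y_{-n})>\eta\quad\Longrightarrow\quad S_e(nh)>0. \tag{20}
$$

Use $\eta=\eta_0$. We may assume $u\le t(\delta)$. If $T_e^*<t(\delta)-u$, then $\Phi_n(y_{-n})\le\eta_0$ at every $n\ge n_1$ with $t(\delta)-u\le nh\le t(\delta)-D$. There are at least $(u-D)/h-n_1-1$ such leads. Given $(\delta,\omega_0)$, these conditions are independent, and each has probability at most $1-p_0$. This proves (9). ∎

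### S4. Proof of Theorem 2

Lemma 3 is uniform in the initial state. So (18) holds for $T_{e,K}^*$, with $W_n$ replaced by the quantity $W_n^K$ formed from the states $\Pi_Ky_{-k}$. Since $W_n^K\le C$, the upper bound follows.

Put $y'=y-\Pi_Ky$. Differentiating (4) gives

$$
\frac{d}{ds}B\psi(\Pi_Ky+sy')=\sigma^{-2}\operatorname{Cov}\big(\psi(\Pi U_h\omega),\;y'\cdot\Pi\omega\big),
$$

where the covariance is taken under $\mu_{\Pi_Ky+sy'}$. By the Cauchy–Schwarz inequality,

$$
|B\psi(y)-B\psi(\Pi_Ky)|\le\sigma^{-2}\|\psi\|\sum_{K<|\mathbf k|\le N}b_{\mathbf k}|y_{\mathbf k}| .
$$

Given $\omega_0$, the $\mathbf k$-th coordinate of any data vector has mean modulus at most $b_{\mathbf k}+\sigma$. Bounding the difference of the suprema by a sum over $i$ gives

$$
\mathbb E\big[|W_n^K-W_n|\;\big|\;\omega_0\big]\le\frac{\varepsilon_K}{1-r}\sum_\lambda\|\psi_\lambda\|. \tag{21}
$$

Together with (18) and $\mathbb E[W_n|\omega_0]\ge\eta_0p_0$, this proves (10).

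In the non-oscillatory case, $A\Phi=r\psi_r$ on $\mathcal X$. For $x,x'\in\mathcal X$, the Cauchy–Schwarz inequality gives

$$
|A\Phi(x)|^2\le e^{|x-x'|^2/\sigma^2}A(\Phi^2)(x').
$$

Average $x'$ over $\pi$. Since $\|\Phi\|\le\|\psi_r\|$ and $\mathbb E|\Phi(y_0)|=2\,\mathbb E\Phi(y_0)^+\le2\,\mathbb EW_n$, we obtain

$$
r^2\|\psi_r\|\le2e^{(\operatorname{diam}\mathcal A)^2/\sigma^2}\,\mathbb EW_n .
$$

Combining this with (8), (18) and (21) gives the stated $\Lambda$. ∎

### S5. Proof of Theorem 3

*(a)* Choose $n_1$ as in (20), which gives the lower bound after increasing $D$ by $h$. By (6), skill at a lead $k\ge n_1$ forces $\Phi_k(y_{-k})>-\eta$, so $T_e^{\rm s}\le L_e^{-\eta}$. Finally $T_e^{\rm s}\le\max\{T_e^*,n_1h\}$, and Theorem 1(c) gives the remaining bound after enlarging $D$.

*(b)* Condition on $\omega_0$ and on $\delta=s$. Let $p_k(s)$ be the probability of skill at lead $k$, and let $q_k$ be the probability that $\Phi_k(y_{-k})>0$. By conditional independence,

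$$
\mathbb P_e(T_e^{\rm s}\ge nh)=\iint\prod_{k=n_1}^np_k(s)\,\rho\,ds\,d\mu,\qquad
\mathbb P_e(L_e^0\ge nh)=\iint\prod_{k=n_1}^nq_k\,\rho\,ds\,d\mu .
$$

Lemma 4 gives $p_0\le q_k\le1-p_0$, which proves the exponential bounds on $L_e^0$.

Put $I_n=\int\prod_{k=n_1}^n q_k\,d\mu$. By (17), $c\le\int_0^\infty\rho\,ds\le P_0^{-1}$. So the second probability lies between $cI_n$ and $CI_n$.

Take $n_1$ so large that $a_k\le1$ and $a_k$ decreases for $k\ge n_1$. By (6), skill at lead $k$ requires $\Phi_k(y_{-k})>-C/k$. If $s\le a_n/n$ and $n_1\le k\le n$, then $s/a_k\le1/k$, and $\Phi_k(y_{-k})>(C+\kappa)/k$ suffices for skill.

By both parts of Lemma 4, there are deterministic numbers $\beta_k\to0$ such that

$$
p_k(s)\le(1+\beta_k)q_k\ \text{ for all }s>0,\qquad p_k(s)\ge(1-\beta_k)q_k\ \text{ for }s\le a_n/n .
$$

Take $n_1$ large enough that $\beta_k\le1/2$ for $k\ge n_1$. Skill at lead $n$ requires $s\le Ca_n$. Therefore

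$$
c\,\frac{a_n}{n}\,I_n\prod_{k=n_1}^n(1-\beta_k)\le\mathbb P_e(T_e^{\rm s}\ge nh)\le C\,a_nI_n\prod_{k=n_1}^n(1+\beta_k).
$$

Both products are $e^{o(n)}$, and $a_n=e^{-nh/\tau+o(n)}$. This proves (12). ∎

### S6. Proof of Theorem 4

For distribution functions $G$ and $G'$,

$$
|\mathrm{CRPS}(G,v)-\mathrm{CRPS}(G',v)|\le2\int|G-G'|\,dz. \tag{22}
$$

By Lemma 1, $\mathrm{CRPS}(F_n(\cdot|y),v)\to\mathrm{CRPS}(F_\infty,v)$ uniformly in $y$ and $v$. The limit has slope at least $\kappa>0$ for $v\ge\theta$. This proves (a), the existence and uniqueness of $\theta'$, and the infinite horizons in (b).

Events above $\theta'$ are scored against $\mathrm{CRPS}(F_\infty,\theta')$. The proofs of Theorem 1(a)–(c) and Theorem 3(a) use only Lemma 3, the first part of Lemma 4, and (17). They therefore apply at the threshold $\theta'$.

For (c), (22) shows that the two CRPS values differ by at most $2\epsilon$. For $k\ge n_0$, the exact CRPS has slope at least $\kappa/2$ in $\delta$. The two forecasts can thus disagree about skill at lead $k$ only if $|\delta-\delta_k(y_{-k})|\le4\epsilon/\kappa$. They can disagree about whether the horizon reaches $nh$ only if $|\delta-\bar\delta_n|\le4\epsilon/\kappa$. Since $\rho$ is bounded, this has probability at most $C\epsilon$. ∎
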